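\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Multi-Source Directed Reachability via Intervals of a Topological Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=(V,E)$ be a digraph with $n$ vertices and $\Theta(n^{\mu})$ edges, $1\le\mu\le2$, and let $S\subseteq V$ be a set of $n^{\sigma}$ sources. The \emph{$S\times V$-direachability problem} asks which vertices each source can reach. Elkin and Trehan solved it in randomized time $\tilde O(n^{(1+\mu+2\omega(\sigma))/3})$, which is $\tilde O(n^{1+\frac23\omega(\sigma)})$ on dense graphs. Here $\omega(\sigma)$ is the exponent of multiplying an $n^{\sigma}\times n$ matrix by an $n\times n$ matrix, and $\omega=\omega(1)$.

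We give a short proof of their theorem. Cut a topological ordering into $D$ intervals and take the transitive closure inside each one. The diameter drops below $2D$, so $2D$ rectangular products solve the problem. This takes deterministic time $\tilde O(n^{1+(1-1/\omega)\omega(\sigma)})$ for the best $D$. Together with breadth-first search, this gives the theorem at every density, and also the running times that Elkin and Trehan obtained under an unproved assumption. Faster algorithms were found in 2026. Our contribution is the simplicity of the proof, which has no recursion and uses no earlier shortcut construction.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Our Results}

We are given an $n$-vertex digraph $G=(V,E)$ with $m=\Theta(n^{\mu})$ edges, $1\le\mu\le 2$, and a set $S$ of $n^{\sigma}$ \emph{sources}, $0<\sigma\le1$. In the \emph{$S\times V$-direachability problem} we must decide, for all $s\in S$ and $v\in V$, whether $G$ has a dipath from $s$ to $v$. The \emph{BFS-based} solution searches from each source in turn, in $O(n^{\mu+\sigma})$ time. The \emph{TC-based} solution computes the whole transitive closure, in $\tilde O(n^{\omega})$ time.

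The main result of Elkin and Trehan~\cite{ET24} is a randomized algorithm that improves on both. On general graphs it takes $\tilde O(n^{1+\frac23\omega(\sigma)})$ time. With the matrix multiplication bounds of~\cite{VXXZ24}, this beats both solutions when $\mu=2$ and $\sigma$ lies between a constant $\tilde\sigma\in(1/3,\,0.3336)$ and $0.53$ \cite[Theorem~2]{ET24}. For general $\mu$ it takes $\tilde O(n^{(1+\mu+2\omega(\sigma))/3})$ time. For each $\tilde\sigma<\sigma<1$, this beats both solutions on a non-empty interval of values of $\mu$ \cite[Theorem~3]{ET24}.

We derive all these statements from one deterministic algorithm, whose exponent is
\[
h(\sigma)=1+\Bigl(1-\frac1\omega\Bigr)\omega(\sigma),
\]
and from BFS on graphs where BFS is faster. See Theorems~\ref{thm:dense} and~\ref{thm:sparse}. On dense graphs the range of improvement widens to $2/7<\sigma<1$. The comparison with the two naive solutions uses only $2<\omega\le 5/2$. It therefore holds both for the value $2.371552$ used in~\cite{ET24} and for the recent value $9/4$~\cite{Ope26}.

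Elkin and Trehan also gave a sequence of faster algorithms under their \emph{paths direachability assumption}. Section~\ref{sec:recursive} shows that these running times follow from our bound, without the assumption.

\subsection{Our Techniques}

We keep the two-step scheme of~\cite{ET24}. Its first step adds edges that preserve reachability and reduce the diameter to about $D$. Its second step advances all sources by one hop per rectangular product. For the first step, \cite{ET24} invokes the shortcut construction of Kogan and Parter~\cite{KP22}. That construction uses random sampling and a fast min-cost flow algorithm, and it adds only $\tilde O(n^2/D^3+n)$ edges.

Our observation is that the number of added edges does not matter, because the second step treats the graph as a dense matrix anyway. A dense shortcut is easy to find. A dipath in a DAG never returns to an interval of the topological ordering after leaving it, so it suffices to close each of $D$ equal intervals. Even the cubic closure algorithm does this in $O(D\cdot(n/D)^3)=O(n^3/D^2)$ time, which is the bound that~\cite{ET24} takes from~\cite{KP22} for dense graphs.

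\medskip\noindent\textbf{Related Work.}
Kogan and Parter~\cite{KP26} and Saha, Xu and Ye~\cite{SXY26} solved the problem in near-optimal deterministic time $\tilde O(n^{\omega(\sigma)})$. This is stronger than the theorem of~\cite{ET24}, and we do not recover it.

The closest earlier work is~\cite{KP26}, which is also the simplest earlier route we know to the theorem of~\cite{ET24}. It too cuts a topological ordering. It solves the left half recursively, uses the answer to attach new edges from the sources to the right half, and recurses on the modified graph. Correctness is an induction over these graphs. The running time is a recurrence over products of $\log n$ different shapes, which is solved by splitting the sources into groups at every level. Our proof needs none of these steps. We cut the ordering once and close the intervals independently. Correctness follows by looking at a single path, and the running time is $D$ times the cost of one interval.

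The ingredients are classical. Computing transitive closure from a block triangular adjacency matrix goes back to Munro~\cite{Mun71} and to Fischer and Meyer~\cite{FM71}. Closing the diagonal blocks first is the Boolean analogue of inverting them in block forward substitution. Elkin and Trehan~\cite{ET25}, building on Cohen~\cite{Coh96}, combine closures of small vertex sets with rectangular products in graphs with small separators or treewidth. Lemma~\ref{lem:intervals} may well be folklore. What we add is that it suffices for the theorem of~\cite{ET24}.

Finally, as $9/4<7/3$, the dense running time of~\cite{ET24} is now also met by the TC-based solution with the algorithm of~\cite{Ope26}. That route rests on a far deeper result, and it gives no $o(n^\omega)$ bound. We do not use it.

\section{Preliminaries}\label{sec:prelims}

\textbf{Graph Notation.}
We write $u\leadsto v$ if $G$ has a dipath from $u$ to $v$, possibly with no edges. The transitive closure $TC(G)$ is the Boolean matrix of this relation, so its diagonal entries are $1$. The subgraph induced by $U\subseteq V$ is $G[U]$.

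The strongly connected components of a digraph, and a topological ordering of them, can be found in $O(n+m)$ time~\cite{Tar72}. Contract the components, replace each source by its component, and add isolated vertices so that $n$ is unchanged. A source reaches $v$ iff its component reaches the component of $v$. Thus, at a cost of $O(n^2)$ time, we may assume that $G$ is a topologically ordered DAG. Several sources may now coincide, which is harmless.

\medskip\noindent\textbf{Matrix Notation.}
The submatrix of $A$ with rows in $U$ and columns in $W$ is $A[U,W]$. The identity matrix is $I$, and $\star$ denotes the Boolean matrix product.

\subsection{Matrix Multiplication Exponents}

As in~\cite{ET24}, $\omega$ and $\omega(\sigma)$ are the exponents of the best multiplication algorithms at hand. Two $n\times n$ matrices are multiplied in $O(n^\omega)$ time, and an $n^\sigma\times n$ matrix by an $n\times n$ matrix in $O(n^{\omega(\sigma)})$ time.\footnote{If the exponents are defined as infima, the same proofs give all our time bounds with an extra factor $n^{\epsilon}$, for any fixed $\epsilon>0$.} A Boolean product is read off from the nonzero entries of the integer product. The notation $\tilde O$ hides polylogarithmic factors.

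The function $\omega(\cdot)$ is non-decreasing, with $2\le\omega(\sigma)\le\omega\le3$. A square product splits by rows into $n^{1-\sigma}$ rectangular products. A rectangular product splits into $n^{2-2\sigma}$ square products of order $n^\sigma$. Hence
\begin{equation}\label{eq:split}
\omega\le\omega(\sigma)+1-\sigma
\qquad\text{and}\qquad
\omega(\sigma)\le 2+\sigma(\omega-2).
\end{equation}

If $A$ is the adjacency matrix of a digraph with a loop at every vertex, then the Boolean power $A^t$ records which pairs are joined by a dipath with at most $t$ edges. In particular, $\lceil\log_2 b\rceil$ squarings give the transitive closure of a $b$-vertex digraph, in $\tilde O(b^\omega)$ time.

\section{Two-Step \texorpdfstring{$S\times V$}{S x V}-Direachability via Intervals}\label{sec:main}

Algorithm~\ref{alg:main} receives a topologically ordered DAG $G$ with adjacency matrix $A$, the sources $S$, and an integer $1\le D\le n$. The value of $D$ is chosen in Section~\ref{sec:dense}.

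\begin{algorithm}[h!]
\caption{IntervalReach$(G,S,D)$}\label{alg:main}
\begin{algorithmic}[1]
\State Cut the ordering into consecutive intervals $V_1,\dots,V_D$ of at most $\lceil n/D\rceil$ vertices each.\label{ln:cut}
\State Obtain $A'$ from $A$ by replacing each diagonal block $A[V_i,V_i]$ with $TC(G[V_i])$.\label{ln:close}
\State Set $B\gets I[S,V]$, and repeat $2D-1$ times: $B\gets B\star A'$.\label{ln:mult}
\State \Return $B$.
\end{algorithmic}
\end{algorithm}

Lines~\ref{ln:cut} and~\ref{ln:close} reduce the diameter, and line~\ref{ln:mult} computes the reachabilities.

\begin{lemma}\label{lem:intervals}
The returned matrix satisfies $B[s,v]=1$ iff $s\leadsto v$.
\end{lemma}

\begin{proof}
Let $G'$ be the digraph with adjacency matrix $A'$. It has a loop at every vertex, so $B[s,v]=1$ iff $G'$ has a dipath from $s$ to $v$ with at most $2D-1$ edges. Every edge of $G'$ stands for a dipath of $G$, so $B[s,v]=1$ implies $s\leadsto v$.

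Conversely, a dipath from $s$ to $v$ in $G$ only moves forward in the ordering. It therefore consists of at most $D$ subpaths, each inside one interval, joined by at most $D-1$ edges between intervals. The joining edges belong to $G'$, and each subpath can be replaced by one edge of $G'$. This uses at most $2D-1$ edges.
\end{proof}

\subsection{General Graphs}\label{sec:dense}

The algorithm computes $D$ transitive closures on $O(n/D)$ vertices each, and fewer than $2D$ rectangular products. All other work takes $O(n^2)$ time. The total is
\[
\tilde O\Bigl(D\cdot\bigl((n/D)^{\omega}+n^{\omega(\sigma)}\bigr)\Bigr).
\]
We set $D=\lceil n^{1-\omega(\sigma)/\omega}\rceil$, so that $(n/D)^\omega\le n^{\omega(\sigma)}$. The running time is then $\tilde O(n^{h(\sigma)})$, where
\begin{equation}\label{eq:h}
h(\sigma)=\omega(\sigma)+\frac{\omega-\omega(\sigma)}{\omega}
=1+\Bigl(1-\frac1\omega\Bigr)\omega(\sigma).
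\end{equation}
Since $\omega\le3$, we have $h(\sigma)\le1+\frac23\omega(\sigma)$.

To compare with the naive solutions, let $2<\omega\le5/2$ and $2/7<\sigma<1$. The second inequality in~\eqref{eq:split} gives both $\omega(\sigma)<\omega$ and $\omega(\sigma)\le2+\sigma/2$. Substituting these in~\eqref{eq:h} yields, respectively,
\begin{equation}\label{eq:beats}
h(\sigma)<\omega
\qquad\text{and}\qquad
h(\sigma)\le1+\frac35\Bigl(2+\frac\sigma2\Bigr)<2+\sigma .
\end{equation}
This proves our first theorem. It contains Theorem~2 of~\cite{ET24}, since $\tilde\sigma>1/3>2/7$.

\begin{theorem}\label{thm:dense}
Let $0<\sigma\le1$. On any $n$-vertex digraph with $n^\sigma$ sources, $S\times V$-direachability can be solved deterministically in $\tilde O(n^{h(\sigma)})$ time, and hence in $\tilde O(n^{1+\frac23\omega(\sigma)})$ time. If $2<\omega\le5/2$ and $2/7<\sigma<1$, then $h(\sigma)<\min\{2+\sigma,\omega\}$, and in particular the running time is $o(n^\omega)$.
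\end{theorem}

Table~\ref{tab:compare} gives sample values. The proofs do not depend on it.

\begin{table}[h!]
\centering\small
\begin{tabular}{c|c|c|c|c}
$\sigma$ & $\min\{2+\sigma,\omega\}$ & $1+\frac23\omega(\sigma)$ \cite{ET24} & $h(\sigma)$ & $\omega(\sigma)$ \cite{KP26,SXY26}\\ \hline
0.34 & 2.340 & 2.334 & 2.158 & 2.001\\
0.40 & 2.372 & 2.340 & 2.163 & 2.010\\
0.50 & 2.372 & 2.362 & 2.182 & 2.043\\
0.70 & 2.372 & 2.436 & 2.246 & 2.154\\
0.90 & 2.372 & 2.530 & 2.327 & 2.295
\end{tabular}
\caption{Exponents on dense graphs, rounded up. All columns use the bounds of~\cite{VXXZ24}, as~\cite{ET24} does.}
\label{tab:compare}
\end{table}

\subsection{Graphs with \texorpdfstring{$\Theta(n^{\mu})$}{Theta(n to the mu)} Edges}\label{sec:sparse}

Given $\mu$, we run Algorithm~\ref{alg:main} if $h(\sigma)<\mu+\sigma$, and the BFS-based solution otherwise. By~\eqref{eq:split} we have $\omega-\omega(\sigma)\le1-\sigma$. As $\omega\ge2$, Equation~\eqref{eq:h} gives
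\begin{equation}\label{eq:half}
h(\sigma)\le\omega(\sigma)+\frac{1-\sigma}{2}.
\end{equation}
The smaller of two numbers is at most any weighted average of them. Our exponent is therefore
\begin{equation}\label{eq:average}
\min\{\mu+\sigma,\,h(\sigma)\}
\le\frac13(\mu+\sigma)+\frac23\Bigl(\omega(\sigma)+\frac{1-\sigma}{2}\Bigr)
=\frac{1+\mu+2\omega(\sigma)}{3}.
\end{equation}

Now let $2<\omega\le5/2$ and $2/7<\sigma<1$, and put $I_\sigma=(h(\sigma)-\sigma,\,2]$. This interval is non-empty by~\eqref{eq:beats}, and it lies in $[1,2]$ because $h(\sigma)\ge2$. For $\mu\in I_\sigma$ we have $h(\sigma)<\mu+\sigma$ by definition, and $h(\sigma)<\omega$ by~\eqref{eq:beats}. This proves our second theorem, which contains Theorem~3 of~\cite{ET24}.

\begin{theorem}\label{thm:sparse}
Let $0<\sigma\le1$ and $1\le\mu\le2$. On any $n$-vertex digraph with $\Theta(n^\mu)$ edges and $n^\sigma$ sources, $S\times V$-direachability can be solved deterministically in time
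\[
\tilde O\bigl(n^{(1+\mu+2\omega(\sigma))/3}\bigr).
\]
If $2<\omega\le5/2$ and $2/7<\sigma<1$, there is a non-empty interval $I_\sigma\subseteq[1,2]$, containing $2$, such that for every $\mu\in I_\sigma$ the exponent of Algorithm~\ref{alg:main} is strictly below $\min\{\mu+\sigma,\omega\}$.
\end{theorem}

Our interval contains the one in~\cite{ET24}. Indeed, on their interval the right-hand side of~\eqref{eq:average} is below $\mu+\sigma$, and then~\eqref{eq:average} forces $h(\sigma)<\mu+\sigma$.

\section{The Bounds of the Recursive Scheme}\label{sec:recursive}

The proof of the main result is complete. We add a consequence for the conditional results of~\cite[Section~4]{ET24}. Under the paths direachability assumption, the depth-$k$ algorithm given there has exponent $g_k^{(\mu)}(\sigma)$, where
\[
g_0^{(\mu)}(\sigma)=\frac{1+\mu+2\omega(\sigma)}{3},
\qquad
g_{k+1}^{(\mu)}(\sigma)=\min_{0\le\delta\le1/2}\max\bigl\{g_k^{(\mu)}(1-2\delta),\ \omega(\sigma)+\delta\bigr\}.
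\]
We use these formulas only as a definition. The argument $\sigma$ enters them only through $\omega(\sigma)$, so each $g_k^{(\mu)}$ is non-decreasing.

We show by induction on $k$ that $g_k^{(\mu)}(\sigma)\ge\min\{\mu+\sigma,h(\sigma)\}$. For $k=0$ this is~\eqref{eq:average}. For the step from $k$ to $k+1$, fix $\delta$. If $\delta\ge(1-\sigma)/2$, then $\omega(\sigma)+\delta\ge h(\sigma)$ by~\eqref{eq:half}. Otherwise $1-2\delta>\sigma$, so $g_k^{(\mu)}(1-2\delta)\ge g_k^{(\mu)}(\sigma)$, and the induction hypothesis applies. In both cases the maximum is at least $\min\{\mu+\sigma,h(\sigma)\}$, as required. The algorithm of Section~\ref{sec:sparse} thus meets all these bounds at once.

\begin{theorem}\label{thm:recursive}
Let $0<\sigma\le1$, $1\le\mu\le2$ and $k\ge0$. On any $n$-vertex digraph with $\Theta(n^\mu)$ edges and $n^\sigma$ sources, $S\times V$-direachability can be solved deterministically, and unconditionally, in $\tilde O\bigl(n^{g_k^{(\mu)}(\sigma)}\bigr)$ time.
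\end{theorem}

\begin{thebibliography}{VXXZ24}

\bibitem[Coh96]{Coh96}
E.~Cohen.
Efficient parallel shortest-paths in digraphs with a separator decomposition.
\emph{Journal of Algorithms}, 21(2), 1996.

\bibitem[ET24]{ET24}
M.~Elkin and C.~Trehan.
Faster multi-source directed reachability via shortcuts and matrix multiplication.
arXiv:2401.05628, 2024.

\bibitem[ET25]{ET25}
M.~Elkin and C.~Trehan.
Faster multi-source reachability and approximate distances via shortcuts, hopsets and matrix multiplication.
arXiv:2507.13470, 2025.

\bibitem[FM71]{FM71}
M.~J. Fischer and A.~R. Meyer.
Boolean matrix multiplication and transitive closure.
In \emph{12th Annual Symposium on Switching and Automata Theory}, 1971.

\bibitem[KP22]{KP22}
S.~Kogan and M.~Parter.
Beating matrix multiplication for $n^{1/3}$-directed shortcuts.
In \emph{ICALP}, 2022.

\bibitem[KP26]{KP26}
S.~Kogan and M.~Parter.
Multi-source reachability in near-optimal time.
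arXiv:2606.25612, 2026.

\bibitem[Mun71]{Mun71}
I.~Munro.
Efficient determination of the transitive closure of a directed graph.
\emph{Information Processing Letters}, 1(2), 1971.

\bibitem[Ope26]{Ope26}
OpenAI.
An upper bound of $9/4$ for the matrix multiplication exponent.
Preprint, \texttt{github.com/openai/math}, October 2026.

\bibitem[SXY26]{SXY26}
B.~Saha, Y.~Xu and C.~Ye.
Almost optimal multiple source shortest paths and reachability.
arXiv:2606.26554, 2026.

\bibitem[Tar72]{Tar72}
R.~E. Tarjan.
Depth-first search and linear graph algorithms.
\emph{SIAM Journal on Computing}, 1(2), 1972.

\bibitem[VXXZ24]{VXXZ24}
V.~Vassilevska Williams, Y.~Xu, Z.~Xu and R.~Zhou.
New bounds for matrix multiplication: from alpha to omega.
In \emph{SODA}, 2024.

\end{thebibliography}

\end{document}
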